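\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\noindent{\bf Remark:}}{}

\begin{document}

\title{Dominator Trees and Gray Codes for Arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a family of combinatorial objects be listed so that each differs from its predecessor by the smallest possible change? For the spanning trees of an undirected graph, with one edge exchanged per step, this has been known since 1966. For directed graphs the classical induction breaks down, because a listing cannot begin at an arbitrary tree.

We consider the directed question, which Knuth posed as a research problem: Can the spanning arborescences of a directed graph with a given root be listed so that consecutive ones differ in a single arc? We prove that they can, for every directed graph and every root. We use the dominator tree to reduce the problem to graphs with only trivial dominators, and we strengthen the induction so that each listing begins at a tree to which the enclosing listing can be attached. Previous results cover only special classes, such as tournaments and split digraphs.
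\end{abstract}

\section{Introduction}
\label{sec:introduction}

A program that examines every member of a large family does less work if consecutive members are nearly the same. A listing in which they differ by one elementary change is a \emph{Gray code}. Finding one means finding a Hamiltonian path in a graph that is usually exponentially large. The standard method splits the family in two, lists each part recursively, and joins the lists. The difficulty lies in the join, since the last member of one list must be adjacent to the first member of the other.

We study this problem for the spanning trees of a \emph{flow graph}, a directed graph $G$ with a \emph{root} $s$ from which all vertices can be reached. By a \emph{tree} of $G$ we always mean a spanning tree directed away from $s$, also called an \emph{arborescence}. The \emph{flip graph} $\Phi(G)$ has the trees as its vertices, two being adjacent if they differ in one arc. Knuth~\cite[Exercise 7.2.1.6--102]{knuth} asked whether $\Phi(G)$ always has a Hamiltonian path, and rated the problem 46 out of 50. We settle it.

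\begin{theorem}
\label{thm:knuth}
The flip graph of every flow graph has a Hamiltonian path.
\end{theorem}

Cummins~\cite{cummins} showed that the spanning trees of an undirected graph can be listed cyclically by edge exchanges, and Holzmann and Harary~\cite{hh} extended this to matroids. Chen~\cite{chen} claimed the analogous result for arborescences. Rao and Raju~\cite{rr} refuted the claim: the flip graph of a bidirected cycle is a path. Thus Theorem~\ref{thm:knuth} cannot be improved to give a cycle, nor a path with an arbitrary first tree.

Bonamy, Hoffmann, Legrand-Duchesne, and Rote~\cite{bhlr} answered Knuth's question for tournaments. Liu and Wong~\cite{lw} answered it, with constant amortized time per tree, for complete digraphs, split digraphs, and suitably rooted proper interval digraphs. Both papers leave the general case open. Gawrychowski and Knapik~\cite{gk} enumerate the trees of any flow graph in optimal time, using dominators to prune the graph, but without the one-arc condition.

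Our use of dominators comes from the work of Georgiadis and Tarjan~\cite{gt} on certifying dominator trees. A vertex $w$ \emph{dominates} $v$ if every path from $s$ to $v$ contains $w$, and $G$ is \emph{flat} if only $s$ dominates other vertices. They reduce their problem to flat graphs by means of Tarjan's derived graph~\cite{tarjan}. They show that a flat graph has a \emph{low-high order}, which yields two independent spanning trees. One of their constructions of the order merges a vertex into a predecessor, recurses, and then restores the vertex.

Our proof has a similar outline. Dominators factor the flip graph as a Cartesian product. In a flat graph, we split on an arc out of $s$, which in one case the two independent trees provide. We then recurse twice: once with this arc deleted, and once with $s$ merged into a predecessor of the head of the arc. Like a certifying algorithm, each recursive call returns more than a solution. Its first tree contains a short witness, a path or nearly a cycle, that lets the caller make the join.

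The other main ingredient is a method of lifting a Hamiltonian path to a graph in which some vertices are doubled. It builds on the ladder and arc-duplication lemmas of Bonamy et al.~\cite{bhlr}. What we add is control over where the lifted path finishes. The only result we use without proof is Theorem~\ref{thm:gt}.

Section~\ref{sec:properties} states the stronger theorem that we prove by induction, and reduces it to flat graphs. Section~\ref{sec:pivot} develops the recursive step. Section~\ref{sec:spines} treats two narrow families on which a parity obstruction defeats this step. Section~\ref{sec:reduced} completes the proof, and Section~\ref{sec:remarks} gives an application and some open problems.

\section{Flips, Dominators, and Goals}
\label{sec:properties}

\subsection{Terminology}

Flow graphs may have parallel arcs. We discard loops and arcs entering the root, since they are in no tree. Arcs keep their identities when vertices are merged. One graph is \emph{smaller} than another if it has fewer vertices plus arcs. A \emph{root arc} is an arc leaving $s$, and its head is a \emph{root neighbor}. The graph $G/e$ is obtained by deleting the other arcs entering the head of $e$ and merging the head into the tail. We use this only if $e$ is a root arc or the only arc entering its head. Then $\Phi(G/e)$ is the part of $\Phi(G)$ formed by the trees containing $e$.

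In a tree, a vertex is its own ancestor and descendant. Two vertices are \emph{unrelated} if neither is an ancestor of the other. A \emph{flip} of $T$ is an arc $(p,q)\notin T$ such that $p$ is not a descendant of $q$. The neighbors of $T$ in $\Phi(G)$ are obtained by substituting a flip for the tree arc with the same head. Tree $T$ \emph{admits} an arc if it contains the arc or has it as a flip. Any partial tree rooted at $s$ extends to a tree.

An \emph{end} of $G$ is the first tree of some Hamiltonian path of $\Phi(G)$. If $\Phi(G)=\Phi(G_1)\mathbin{\square}\Phi(G_2)$ is a Cartesian product, then an end of $G_1$ together with an end of $G_2$ is an end of $G$: traverse one factor back and forth while advancing in the other.

\subsection{Cut vertices of the flip graph}

Let $f$ be an arc that is in some tree, and let $\Gamma$ be the subgraph of $\Phi(G)$ induced by the trees containing $f$. A flip of such a tree is \emph{in $\Gamma$} if its head is not the head of $f$. Two flips $(p,q)$ and $(p',q')$ of a tree \emph{conflict} if $p$ is a descendant of $q'$ and $p'$ is a descendant of $q$. Their heads are then unrelated, since otherwise one of the arcs would not be a flip.

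\begin{lemma}
\label{lem:cut}
$\Gamma$ is connected. If $x$ is a cut vertex of $\Gamma$, then $\Gamma-x$ has exactly two components. The flips of $x$ in $\Gamma$ then form two nonempty classes such that flips in different classes conflict, and heads of flips in the same class are related.
\end{lemma}
\begin{proof}
If $T\ne T'$, an arc of $T'\setminus T$ closest to the root of $T'$ is a flip of $T$. Repeating such flips leads from $T$ to $T'$ and keeps their common arcs. Thus $\Gamma$ is connected.

Two flips of $x$ with the same head give adjacent trees. Two flips with different heads can be applied together unless they conflict, because a cycle would have to use both. Thus flips leading into different components of $\Gamma-x$ conflict. The heads of all flips leading into one component are ancestors of the tail of any flip leading into another, so they are related. Given three components, the heads of flips into the second and third would be both related and unrelated.
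\end{proof}

In particular, every flip in $\Gamma$ of a cut vertex conflicts with another. Hence $x$ is not a cut vertex if it is a path, or if one of its flips in $\Gamma$ is a root arc.

\subsection{Goals}

Let $g$ be an arc and $c$ a vertex reachable from the head of $g$. A \emph{witness} for $(g,c)$ is a simple path, possibly with no arcs, from the head of $g$ to $c$. We use two kinds of \emph{goals}.
\begin{itemize}
\item If $g$ is on no cycle, $(g,c)$ is a \emph{path goal}. A tree \emph{carries} a witness $W$ if it contains $g$ and $W$.
\item If $c$ is the tail of $g$, $(g,c)$ is a \emph{cycle goal}. A tree \emph{carries} a witness $W$ if it contains all but one arc of the cycle formed by $g$ and $W$.
\end{itemize}
A tree \emph{meets} a goal if it carries some witness.

\begin{theorem}
\label{thm:main}
Every flow graph has an end. For every goal it has an end that meets the goal.
\end{theorem}

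A graph with one vertex has one tree, and any other flow graph has a goal, so only the second sentence needs proof. We use induction on size. \emph{Every lemma below about a graph assumes that Theorem~\ref{thm:main} holds for all smaller flow graphs.}

\subsection{Reduction to flat graphs}

Call $G$ \emph{reduced} if it is flat and every vertex other than $s$ has at least two entering arcs.

\begin{lemma}
\label{lem:reduce}
Theorem~\ref{thm:main} holds for $G$ if $G$ is not reduced.
\end{lemma}
\begin{proof}
Let $(g,c)$ be the goal. Suppose the set $D$ of vertices dominated by some $w\ne s$ has at least two members. Every arc entering $D$ from outside enters $w$. Let $G_1$ be $G$ with $D$ merged into $w$, and let $G_2$ be the subgraph induced by $D$, with root $w$. The trees of $G$ are the unions of a tree of $G_1$ and a tree of $G_2$, so $\Phi(G)=\Phi(G_1)\mathbin{\square}\Phi(G_2)$.

We give each factor at most one goal. Every tree of $G_2$ contains a path from $w$ to each vertex of $D$, so a witness carried in $G_1$ expands to one carried in $G$. Also, an arc of $G_1$ is on a cycle of $G_1$ exactly when it is on a cycle of $G$.

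If $g$ is an arc of $G_1$, use the same goal in $G_1$, reading $c$ as $w$ if $c\in D$. If $g$ leads from $D$ to $w$, the goal is a cycle goal and every tree meets it. Otherwise $g$ is an arc of $G_2$. If some witness stays in $D-w$, use the same goal in $G_2$. If not, $g$ is on no cycle of $G_2$. Let $a=(p,p')$ be the first arc of some witness that leaves $D-w$, and use the path goal $(g,p)$ in $G_2$. If $p'=w$, the given goal is a cycle goal and $a$ closes the required cycle. If $p'\notin D$, also use $(a,c)$ in $G_1$. This goal is of the same kind as the given one, because $a$ is on a cycle exactly when $g$ is.

Now suppose $G$ is flat and only one arc $e$ enters some vertex $v$. Then $e$ is a root arc and $\Phi(G)=\Phi(G/e)$. If $g\ne e$, keep the goal. If $g=e$ and $c=v$, every tree meets it. Otherwise use $(a,c)$, where $a$ is the first arc of a witness.
\end{proof}

In a reduced graph with more than one vertex there are at least two root arcs, every arc is in some tree, and deleting any root arc leaves a flow graph. We need the flat case of the theorem of Georgiadis and Tarjan. The existence of the two trees in this case goes back to Whitty~\cite{whitty}.

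\begin{theorem}[\cite{gt}]
\label{thm:gt}
The vertices of a flat flow graph can be ordered, with $s$ first, so that every other vertex is a root neighbor or has entering arcs from both a lower and a higher vertex. The graph has trees $B$ and $R$ such that, for every vertex $c$, the paths from $s$ to $c$ in $B$ and $R$ share no vertices except $s$ and $c$.
\end{theorem}

\begin{corollary}
\label{cor:target}
If $G$ is flat and every witness for $(g,c)$ contains all the root neighbors, then $c$ is a root neighbor.
\end{corollary}
\begin{proof}
Otherwise the paths to $c$ in $B$ and $R$ begin with distinct root neighbors $y$ and $y'$. Take a witness, and suppose it reaches $y$ first. Follow it to $y$ and continue along $B$ to $c$. This walk contains a witness that avoids $y'$.
\end{proof}

\section{Pivoting on a Root Arc}
\label{sec:pivot}

\subsection{The rerooted graph}

Let $e=(s,v)$ be a root arc, and let $f=(u,v)$ be another arc that is in some tree. Let $\Gamma$ consist of the trees containing $f$. For $X\in\Gamma$ let $\bar X=X-f+e$. We call $X$ and $\bar X$ \emph{twins}, and the pair a \emph{rung}. Let $Z$ consist of the trees that contain $e$ and in which $u$ is a descendant of $v$. The trees of $G$ are partitioned into the trees of $G-e$, the set $\bar\Gamma=\{\bar X : X\in\Gamma\}$, and $Z$. If $u=s$ then $Z$ is empty.

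For $u\ne s$, the \emph{rerooted graph} $Y$ is obtained by deleting the arcs entering $v$, merging $s$ into $u$, and making $v$ the root.

\begin{lemma}
\label{lem:reroot}
If $Z$ is nonempty, then $Y$ is a smaller flow graph, and deleting $e$ is an isomorphism from $Z$ to $\Phi(Y)$. Let $W$ be a simple path in $G$ from $s$ to $u$ that avoids $v$. If a tree of $Z$ contains all but one arc of $W$, then it is adjacent to $\bar x$, where $x\in\Gamma$ is obtained by substituting the missing arc and $f$.
\end{lemma}
\begin{proof}
Deleting $e$ from a tree of $Z$ leaves two components, rooted at $s$ and $v$, with $u$ in the second. Merging $s$ into $u$ gives a tree of $Y$. Conversely, in a tree of $Y$ the path to $u$ uses no arc that left $s$, so undoing the merge gives two such components.

Let $(p,q)$ be the missing arc of $W$. Then $p$ is in the component of $s$, and $q$ is an ancestor of $u$ in the component of $v$. Thus $(p,q)$ is a flip, and it moves $u$ into the component of $s$.
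\end{proof}

We identify $Z$ with $\Phi(Y)$. A tree $x\in\Gamma$ is an \emph{exit} if $\bar x$ is adjacent to an end of $Y$. If $Z$ is nonempty, an exit exists. Indeed, there is a path $W$ as in Lemma~\ref{lem:reroot}, since $f$ is in some tree; let $g$ be its first arc. If $W$ has only this arc, any end of $Y$ will do. Otherwise $(g,u)$ is a cycle goal in $Y$. An end that meets it contains all but one arc of such a path, and so gives an exit containing a path from $s$ to $u$ that begins with $g$.

\subsection{Lifting a Hamiltonian path}

Let $\Omega$ be the subgraph of $\Phi(G)$ induced by $\bar\Gamma$ and the trees of $G-e$. A tree of $G-e$ outside $\Gamma$ is adjacent to $X\in\Gamma$ exactly when it is adjacent to $\bar X$. Hence exchanging all twins is an automorphism of $\Omega$, which we call \emph{mirroring}.

Let $X_1,\ldots,X_t$ be a path in $\Gamma$. A \emph{zigzag} along it visits both twins of $X_1$, then both twins of $X_2$, and so on. It can begin on either side, barred or unbarred, and it finishes on the same side exactly when $t$ is even. The \emph{U-turn} along it is $X_1,\ldots,X_t,\bar X_t,\ldots,\bar X_1$. A U-turn can replace the edge $X_1\bar X_1$ in any path that avoids its other vertices.

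\begin{lemma}
\label{lem:prism}
Suppose every tree of $G-e$ contains $f$. Let $S$ be a path of even length in $\Gamma$ from $x$ to $y$ that contains an end of $G-e$. Then $\Omega$ has a Hamiltonian path from $\bar x$ to $y$.
\end{lemma}
\begin{proof}
Zigzag along $S$ from $\bar x$ to $y$. Take a Hamiltonian path of $\Gamma$ that begins on $S$. Deleting $S$ breaks it into segments whose predecessors are distinct vertices of $S$. Cover each segment by a U-turn at the rung of its predecessor.
\end{proof}

Now let $P$ be a Hamiltonian path of $\Phi(G-e)$ from $T$ to $F$. A \emph{run} of a subpath $P'$ of $P$ is a maximal subpath of $P'$ within $\Gamma$. A set $S$ of trees of $\Gamma$ on $P'$ is \emph{tidy} if it meets each run in a subpath or not at all. A path in $\Gamma$ can be made tidy without changing its endpoints or entering new runs. To do so, replace the portion between its first and last visits to the first run it meets by a subpath of that run, and repeat on the rest.

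Given a tidy $S$, the \emph{sweep} of $P'$ visits the trees of $P'$ in order, together with the twins of those in $\Gamma\setminus S$. In each run it passes through the trees of $S$ unbarred, and it zigzags through the others. This is always possible, because a tree outside $\Gamma$ that precedes or follows a run is adjacent to both twins. The sweep leaves exactly $\bar S$ unvisited. Suppose $P'$ begins with a run. If this run meets $S$, the sweep begins unbarred exactly when an even number of trees of the run precede $S$. If it misses $S$ and is not all of $P'$, we may begin on either side.

\begin{lemma}
\label{lem:lift}
Suppose $F$ admits $f$, and either $T\notin\Gamma$ or both $T$ and $F$ are in $\Gamma$. Let $x\in\Gamma$, and suppose $\Omega$ has no Hamiltonian path from $T$ to $\bar x$. Then $T\in\Gamma$, and $x$ has even position in the first run of $P$. Moreover, $\Omega$ has Hamiltonian paths to $\bar x$
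\begin{itemize}
\item[(i)] from $\bar T$;
\item[(ii)] from $x$, if $x$ is not a cut vertex of $\Gamma$;
\item[(iii)] from $y$ or $\bar y$, for each $y\in\Gamma-x$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $T\notin\Gamma$. Let $S$ be a tidy path to $x$ from the tree of $\Gamma$ that agrees with $F$ except at $v$. The sweep of $P$ followed by $\bar S$ is a Hamiltonian path from $T$ to $\bar x$. Thus $T,F\in\Gamma$.

Let $r_1,\ldots,r_\ell$ be the run containing $x=r_j$. Take a tidy path in $\Gamma$ from $F$ to this run that meets it only in its last vertex $r_i$. Let $S_0$ be this path without $r_i$, and let $S$ be $S_0$ followed by the part of the run from $r_i$ to $r_j$. The sweep of $P$ followed by $\bar S$ is a Hamiltonian path to $\bar x$. It must begin at $\bar T$, which gives (i).

\medskip\noindent\emph{The position of $x$.}
If $S_0$ is nonempty, let $A$ be the sweep of the part of $P$ after $r_\ell$, followed by $\bar S_0$. This path leads from a neighbor of both twins of $r_\ell$ to a neighbor of $\bar r_i$.

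Suppose the run of $x$ is not the first. Then $S_0$ meets the first run, since otherwise we could have begun at $T$. Mirror both $A$ and the sweep of the part of $P$ before $r_1$. The latter now begins at $T$, and $A$ finishes next to $r_i$. Cover the rungs of the run by two disjoint paths, one from the rung of $r_1$ to $r_i$, the other from the rung of $r_\ell$ to $\bar r_j$, as follows.
\begin{itemize}
\item If $i\ge j$, the first zigzags through $r_1,\ldots,r_{j-1}$ and continues $r_j,\ldots,r_i$. The second zigzags through $r_\ell,\ldots,r_{i+1}$ and continues $\bar r_i,\ldots,\bar r_j$.
\item If $i<j$, the first zigzags through $r_1,\ldots,r_i$. The second zigzags through $r_\ell,\ldots,r_{j+1}$ and finishes with the U-turn along $r_j,\ldots,r_{i+1}$.
\end{itemize}
The initial sweep, the first path, $A$ reversed, and the second path form a Hamiltonian path from $T$ to $\bar x$, a contradiction.

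Thus $r_1=T$. If $i<j$, the last construction still works: begin the first path at $T$, and use whichever of $A$ and its mirror image fits. Hence \emph{every path in $\Gamma$ from $F$ first meets the first run at a position at least $j$}. Since the sweep of $P$ began at $\bar T$, $j$ is even.

Let $\Pi=\{r_1,\ldots,r_{j-1}\}$, and let $P'$ be the part of $P$ after $x$. If $P'$ is empty, a U-turn gives (ii). For (iii), begin with the U-turn from $y$ back to $r_1$, zigzag on to $x$, and mirror if necessary. So assume $P'$ is nonempty. From now on, sweeps and tidiness refer to $P'$. Let $K$ be the component of $\Gamma-\Pi-x$ containing $F$, and let $K_1$ be the one containing $r_{j+1}$, if $j<\ell$. If $K\ne K_1$, then $K$ has no neighbor in $\Pi$, by the previous paragraph. In either case $K$ has a neighbor of $x$.

\medskip\noindent\emph{Proof of (ii).}
We show that there is a Hamiltonian path from $x$ to $\bar x$ whenever $K$ has a neighbor $r_i\in\Pi$. This holds if $x$ is not a cut vertex. In this case $K=K_1$. Let $S$ be a tidy path in $K$ from $F$ to a neighbor of $r_i$. Let $E$ be the sweep followed by $\bar S$, mirrored if necessary so as to begin at $r_{j+1}$. Put $\varepsilon=0$ if $E$ finishes unbarred, and $\varepsilon=1$ otherwise.

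If $i+\varepsilon$ is even, zigzag from $T$ through $r_1,\ldots,r_i$, making the U-turn along $r_i,\ldots,r_{j-1}$ at the last rung. Continue with $E$ reversed, $x$, and $\bar x$. This contradicts the hypothesis. Thus $i+\varepsilon$ is odd. Begin at $x$, follow $E$, make the U-turn along $r_i,\ldots,r_1$, and zigzag through $r_{i+1},\ldots,r_{j-1}$. Since $j-i+\varepsilon$ is odd, we finish barred and can step to $\bar x$.

\medskip\noindent\emph{Proof of (iii).}
By mirroring, it suffices to join either twin of $y$ to either twin of $x$. Let $U$ be the U-turn along $r_j,\ldots,r_1$.

If $y\in K$, let $S$ be a tidy path in $K$ from $F$ to $y$. Traverse $U$ in whichever direction finishes next to the beginning of the sweep. Continue with the sweep and $\bar S$.

For the other cases let $S$ be a tidy path in $K$ from $F$ to a neighbor of $x$, namely to $r_{j+1}$ if $K=K_1$. Then $x$, the sweep, $\bar S$, and $\bar x$ form a path, which we call the \emph{tour}. If $y=r_i\in\Pi$, make the U-turn along $r_i,\ldots,r_1$, zigzag through $r_{i+1},\ldots,r_{j-1}$, and follow the tour in the direction that fits.

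Otherwise $y$ is in a component $L\ne K$ of $\Gamma-\Pi-x$. We choose a tidy path $S_y$ in $L$ beginning at $y$, and we sweep with respect to $S\cup S_y$. The union is tidy, since each run lies in one component.
\begin{itemize}
\item If $L=K_1$, let $S_y$ finish at $r_{j+1}$. Follow $\bar S_y$, the sweep, $\bar S$, and $U$ reversed.
\item If $L\ne K_1$ and $L$ has a neighbor $r_i\in\Pi$, let $S_y$ finish next to $r_i$. Follow $\bar S_y$ and continue as for $y=r_i$.
\item Otherwise $L$ is a component of $\Gamma-x$. By Lemma~\ref{lem:cut}, $K$ and $\Pi$ are both in the other component, so $K$ has a neighbor in $\Pi$. Let $S_y$ finish next to $x$, and repeat the construction for (ii) with $S_y$ added to the set $S$ used there. This changes the sweep only inside the runs of $L$, so we can keep $\varepsilon$ the same. We obtain a path between $x$ and $\bar x$ that omits just a copy of $S_y$ on one side. Attach this copy to the twin of $x$ on that side. \qedhere
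\end{itemize}
\end{proof}

\subsection{The pivot step}

\begin{lemma}
\label{lem:pivot}
Let $e=(s,v)$ be a root arc, and let $P$ be a Hamiltonian path of $\Phi(G-e)$ from $T$ to $F$. Suppose $T$ is not an end of $G$. Then:
\begin{itemize}
\item[(a)] $T$ and $F$ contain the same arc $f=(u,v)$, and $F$ admits no arc entering $v$ except $e$ and $f$. Also $u\ne s$ and $Z$ is nonempty.
\item[(b)] $\bar T$ is an end of $G$. So is the last tree of any Hamiltonian path of $Z$ whose first tree has a neighbor in $\bar\Gamma$.
\item[(c)] Every exit $x$ has even position in the first run of $P$. In particular $T$ is not an exit.
\item[(d)] An exit that is not a cut vertex of $\Gamma$ is an end of $G$.
\item[(e)] If $x$ is an exit and $y\in\Gamma-x$, then $y$ or $\bar y$ is an end of $G$.
\end{itemize}
\end{lemma}
\begin{proof}
A Hamiltonian path of $\Omega$ to $\bar x$ is a Hamiltonian path of $\Phi(G)$ if $Z$ is empty, and extends to one if $x$ is an exit. If $F$ admits an arc $f\ne e$ that enters $v$ and is not in $T$, then Lemma~\ref{lem:lift} makes $T$ an end. Otherwise let $f$ be the common arc of $T$ and $F$ entering $v$. If $Z$ were empty, Lemma~\ref{lem:lift} with $x=T$ would make $T$ an end. This proves (a), and the other parts follow from Lemma~\ref{lem:lift}.
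\end{proof}

By (a), if $e$ is parallel to another root arc, then every end of $G-e$ is an end of $G$. We may therefore \emph{discard duplicate root arcs} when looking for an end.

\section{Spine Graphs}
\label{sec:spines}

Lemma~\ref{lem:pivot} is weakest when the exit is a cut vertex. In one such case we shall have to prescribe the end more precisely than a goal can. This section does so for the two families that arise.

A \emph{spine graph} has a root $s$, vertices $a_1,\ldots,a_m$, \emph{spine arcs} $(a_i,a_{i+1})$, and a distinguished arc $g$ entering $a_1$. Its other arcs are root arcs and \emph{back arcs} $(a_p,a_q)$ with $p>q$. It is \emph{open} if $g$ leaves $s$, and \emph{closed} if $g$ leaves $a_m$. If $m=1$ we allow $g$ to be a loop.

The \emph{standard tree} of an open spine graph consists of $g$ and the spine arcs. In a closed spine graph these arcs form a cycle. The standard trees are then the \emph{rotations}, obtained by replacing one arc of the cycle by a root arc with the same head.

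For $m\ge2$ we define a shorter spine graph $\sigma H$. If no root arc enters $a_m$, contract the last spine arc. This preserves the type, open or closed, and also the flip graph and the standard trees. If a root arc $e$ enters $a_m$, let $\sigma H$ be the rerooted graph for $e$ and the last spine arc $f$. This reverses the type: arcs leaving $a_m$ become root arcs, and root arcs become arcs leaving $a_{m-1}$. In this second case Lemma~\ref{lem:reroot} gives the following fact.
\begin{itemize}
\item[($*$)] If $H$ is open, every rotation of $\sigma H$ is adjacent to the twin of the standard tree of $H$. If $H$ is closed, the standard tree of $\sigma H$ is adjacent to the twin of every rotation of $H$ that contains $f$.
\end{itemize}
If $H$ is closed and $e$ is its only root arc, then $\Phi(H)=\Phi(\sigma H)$, and the standard tree of $\sigma H$ is a rotation of $H$.

\subsection{Spines with a chord}

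We now allow one additional arc, the \emph{chord} $(a_j,w)$, where $w=a_{j+2}$. We require that $z=a_{j+1}$ have at most one entering arc $k$ besides its spine arc. Suppose the graph is closed and $k$ is a root arc. Consider the cycle formed by $g$, the chord, and the spine arcs not incident to $z$. A \emph{bypass} consists of $k$ and this cycle, with one arc of the cycle replaced by a back arc from $z$.

\begin{lemma}
\label{lem:chord}
Let $H$ be a flow graph that is a spine graph, with or without a chord. If $H$ is open, its standard tree is an end. If $H$ is closed, some rotation or bypass is an end.
\end{lemma}
\begin{proof}
We use induction on size. If $m=1$ then $\Phi(H)$ is complete. If neither a root arc nor the chord enters $a_m$, we pass to $\sigma H$. Two cases remain.

\medskip\noindent\emph{Case 1: a root arc $e$ enters $a_m$.}
If $H-e$ is not a flow graph, then $H$ is closed and $e$ is its only root arc, and we pass to $\sigma H$. Otherwise let $T$ be the end of $H-e$ given by induction. Suppose $T$ is not an end of $H$, and apply Lemma~\ref{lem:pivot}. The arc $f$ is the last spine arc or the chord.

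Suppose $f$ is the spine arc and $H$ is open. By ($*$) and (c), no rotation is an end of $\sigma H$. So some bypass is. Then $a_m\ne w$ and $k$ leaves $a_m$. Lemma~\ref{lem:reroot} gives an exit $x$ that is obtained from $T$ by two flips, first the chord and then $k$. By (a), only $e$ and $f$ enter $a_m$. Thus Lemma~\ref{lem:prism} applies to this path of length two and makes $T$ an end, a contradiction.

Suppose $f$ is the spine arc and $H$ is closed. By ($*$), every rotation containing $f$ is an exit, so $T$ is a bypass. The rotation that uses $k$ is an exit. It is a path, so it is not a cut vertex, and by (d) it is an end of $H$.

Suppose $f$ is the chord. Then $T$ is a bypass and $a_m=w$. In the rerooted graph $Y$, the only arcs entering $z$ are $k$ and the spine arc, and both leave $a_j$. Hence $\Phi(Y)$ is the product of $K_2$ with the flip graph of an open spine graph on $a_1,\ldots,a_j$. By induction, the standard tree of the latter together with $k$ is an end of $Y$. Substituting the back arc from $z$ that is in $T$ gives $\bar T$. Thus $T$ is an exit, contrary to (c).

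\medskip\noindent\emph{Case 2: the chord enters $a_m=w$, and no root arc does.}
Let $K$ be the chordless spine graph obtained by merging $z$ and $w$ into $a_j$ and dropping $k$. If no root arc enters $z$, then $a_j$ dominates $z$ and $w$. In this case $\Phi(H)$ is the product of $\Phi(K)$ with a path on two or three vertices, one end of which consists of the two last spine arcs. Induction finishes this case.

So let $k$ be a root arc. The graph $H/k$ is a chordless spine graph on $a_1,\ldots,a_j,w$, in which $(z,w)$ is a root arc. If $H-k$ is not a flow graph, then $H$ is closed and $\Phi(H)=\Phi(H/k)$. Every rotation of $H/k$ is then a rotation or bypass of $H$, and we are done.

Otherwise $\Phi(H-k)=\Phi(K)\mathbin{\square}K_2$, the second factor being the choice of the arc entering $w$. Take a Hamiltonian path of $\Phi(K)$ that begins at a standard tree. Traverse it using $(z,w)$, return along it using the chord, and then substitute $k$. We began at a standard tree of $H$, covered $\Phi(H-k)$, and arrived at a standard tree $T$ of $H/k$ that avoids $(z,w)$. It remains to show that $T$ is an end of $H/k$. If $H$ is open, this holds by induction.

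If $H$ is closed, discard duplicate root arcs of $H/k$, keeping the one in $T$, and take $e=(z,w)$. By induction, some rotation $T_0$ is an end of the graph without $e$, and by ($*$) it is an exit. Either $T_0=T$, or two flips lead from $T_0$ to $T$: substitute the root arc of $T$, and then restore the cycle arc missing from $T_0$. By Lemma~\ref{lem:prism}, $T$ is an end.
\end{proof}

\subsection{Spines with a pendant pair}

A \emph{pendant pair} on a chordless spine graph consists of two more vertices $w$ and $z$. The arcs entering them are $(a_j,w)$, $(z,w)$, $(w,z)$, and an arc $k$ that enters $z$ from the root or from some $a_l$ with $l\ge j$. All other arcs leaving $w$ or $z$ enter $\{a_1,\ldots,a_j\}$. A standard tree of the spine extends to the pair in three ways,
\[
\{(a_j,w),(w,z)\},\qquad \{(a_j,w),k\},\qquad \{(z,w),k\},
\]
and these form a path in the flip graph. The first and last give the \emph{extreme} trees.

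The operation $\sigma$ is defined as before while $m>j$, and it keeps $j$ fixed. Fact ($*$) still holds, with the same extension on both sides. The \emph{sequence} of $H$ is $H,\sigma H,\sigma^2H,\ldots$, continued until $m=j$ whether or not these are flow graphs.

\begin{lemma}
\label{lem:pair}
Let $H$ be a flow graph that is a spine graph with a pendant pair. Suppose $k$ is not a root arc in any closed graph of the sequence of $H$. Then some extreme tree is an end of $H$.
\end{lemma}
\begin{proof}
We use induction on $m$. Let $m=j$. If $k$ is a root arc, then $H$ is an open spine graph with spine $a_1,\ldots,a_j,w,z$, and its standard tree is extreme. Otherwise $a_j$ dominates the pair, and $\Phi(H)$ is the product of the flip graph of a spine graph with the path of three extensions. Lemma~\ref{lem:chord} finishes both cases.

Let $m>j$. We may pass directly to $\sigma H$ unless some root arc $e$ enters $a_m$ and $H-e$ is a flow graph. Discard duplicates of $e$, so that only $e$ and the spine arc enter $a_m$.

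The goal $(g,a_m)$ in $H-e$ has the spine as its only witness. By Theorem~\ref{thm:main} for $H-e$, some end $T$ of $H-e$ meets it. This end is an extension of a standard tree. (If $H$ is closed, the cycle is entered by a root arc, because $k$ is not one.) Let $S$ be the path formed by the three extensions of this standard tree. By Lemma~\ref{lem:prism}, $\Omega$ has a Hamiltonian path from the twin of either endpoint of $S$ to the other endpoint. If $Z$ is empty we are done. Otherwise some extreme tree is an end of $\sigma H$ by induction, and by ($*$) one endpoint of $S$ is an exit. The other endpoint is then an end of $H$.
\end{proof}

\section{Reduced Flow Graphs}
\label{sec:reduced}

Let $G$ be reduced, with goal $(g,c)$. Suppose, for a contradiction, that no end of $G$ meets the goal. If $e\ne g$ is a root arc, then $G-e$ has the same goal, so $\Phi(G-e)$ has a Hamiltonian path $P$ whose first tree $T$ meets it. Since $T$ is not an end of $G$, Lemma~\ref{lem:pivot} applies. We call this \emph{pivoting on $e$}, and we use the notation and the parts (a)--(e) of that lemma. Algorithm~1 chooses $e$.

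\begin{figure}[h]
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\begin{center}\textbf{Algorithm 1: Choice of the Pivot Arc $e=(s,v)$}\end{center}
Apply the first case whose condition holds.
\begin{description}
\item[Case 1:] The goal is a path goal and $g$ is not a root arc. Let $e$ be the first arc of a path from $s$ to the tail of $g$.
\item[Case 2:] The goal is a cycle goal and the head of $g$ is a root neighbor. Let $v$ be this head.
\item[Case 3:] Some witness $W$ avoids a root neighbor. Let $v$ be this neighbor.
\item[Case 4:] Every witness contains all the root neighbors. Let $v=c$ and $e\ne g$.
\end{description}
\end{minipage}}
\end{center}
\end{figure}

In Case 4, $c$ is a root neighbor by Corollary~\ref{cor:target}. We can take $e\ne g$, because if $c$ is the head of $g$ then all root arcs enter $c$, and there are at least two.

\begin{lemma}
\label{lem:easy}
None of Cases 1, 2, and 3 applies.
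\end{lemma}
\begin{proof}
In Case 1, $v$ is on no witness, since $g$ is on no cycle. Thus $\bar T$ meets the goal, contrary to (b).

In Case 2, if $f\ne g$ then the cycle arc missing from $T$ is $g$, so again $\bar T$ meets the goal. If $f=g$, every tree of $Z$ contains a path from $v$ to $u$ and so meets the goal. Both alternatives contradict (b).

In Case 3, some tree of $\Gamma$ carries $W$. To see this, let $A$ be a simple path from $s$ to $u$ avoiding $v$. For a path goal, take $g$, $W$, the part of $A$ after its last vertex on $W$ (all of $A$ if there is none), and $f$. For a cycle goal in which $A$ meets the cycle, take $A$ up to its first vertex on the cycle, all of the cycle except the arc entering that vertex, the part of $A$ after its last vertex on the cycle, and $f$. If $A$ misses the cycle, take $A$ and $f$, extend them by a path until the cycle is first reached, and go around it. Each of these partial trees extends to a tree.

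Since $W$ avoids $v$, the twin of any such tree also carries $W$. Let $x$ be an exit. By (e), $x$ is the only tree of $\Gamma$ that carries $W$. By (d) it is a cut vertex, so it has two flips in $\Gamma$ with unrelated heads. The vertices of $W$ are pairwise related in $x$, so one of these heads is not on $W$. That flip gives a second tree carrying $W$, a contradiction.
\end{proof}

\subsection{Path goals}

\begin{lemma}
\label{lem:path}
Case 4 does not apply to a path goal.
\end{lemma}
\begin{proof}
Here $g$ is a root arc and $v=c$. Tree $T$ contains a path from $s$ to $u$ that begins with $g$. As shown after Lemma~\ref{lem:reroot}, some exit $x$ also contains such a path. Thus $x$ meets the goal, and by (d) it is a cut vertex. Its witness contains all the root neighbors, so $g$ is its only root arc. A root arc other than $g$ and $e$ would not enter $v$, by (a), so it would be a flip of $x$ in $\Gamma$. This is impossible for a cut vertex. Hence $g$ and $e$ are the only root arcs, and every tree of $G-e$ meets the goal.

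We can therefore apply (c) to $P$ reversed as well. It follows that $P$ is a single run $r_1,\ldots,r_N$, so only $e$ and $f$ enter $c$. It also follows that $x=r_t$ with $t$ even and $N$ odd. If $N\ge5$ we may assume $t\ge4$, reversing $P$ if necessary. Follow $r_2,r_1,\bar r_1,\bar r_2$, zigzag through $r_3,\ldots,r_{t-1}$, and make the U-turn along $r_t,\ldots,r_N$. This finishes at $\bar x$ and makes $r_2$ an end. Hence $N=3$, and $\Gamma$ is a path with middle vertex $x$.

We determine the structure of $G$. Tree $x$ has exactly two flips in $\Gamma$, and they conflict. Name their heads $w$ and $z$ so that $c$ is not a descendant of $z$. Let $x_w$ and $x_z$ be the resulting trees. Each has just one flip in $\Gamma$, with head $w$ or $z$ respectively. In any tree of $\Gamma$, a leaf other than $c$ is the head of a flip, because $G$ is reduced. Thus the leaves of $x$, $x_w$, and $x_z$ are among $\{c,w,z\}$, $\{c,w\}$, and $\{c,z\}$, respectively.

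In particular $z$ is a leaf of $x$, it has exactly two entering arcs, and the flip into $w$ is $(z,w)$. Let $p$ and $p'$ be the parents of $z$ and $w$ in $x$. Neither is $s$, since the head of $g$ is an ancestor of all vertices other than $s$.

Suppose $c$ is a descendant of $w$ in $x$. Then $x_w$ is a path from $s$ to $c$ on which $p,z,w$ are consecutive. If $p'\ne p$, then $p$ would be a leaf of $x_z$, so $p'=p$. Every arc outside $x_w$ except $e$ and $(p,w)$ is not a flip, and so points backward along the path. Thus $G$ is an open spine graph with chord $(p,w)$ and standard tree $x_w$. By Lemma~\ref{lem:chord}, $x_w$ is an end, a contradiction.

Otherwise $w$ is also a leaf of $x$, with exactly two entering arcs, and the flip into $z$ is $(w,z)$. We have $p\ne p'$, since $p$ does not dominate $z$. Neither is a leaf of $x-\{w,z\}$ unless it is $c$, for it would be a leaf of $x_z$ or $x_w$. Hence $x-\{w,z\}$ is a path $s,a_1,\ldots,a_m=c$. By symmetry, let $p'=a_j$ and $p=a_l$ with $j<l$. Apart from $e$ and the arcs entering $w$ and $z$, no arc is a flip of $x$ or $x_z$. So $G$ is an open spine graph with a pendant pair, and $k=(p,z)$.

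Now $\sigma G$ is closed, $G/e$ is open, and the two differ only in the tail of $g$. Their sequences therefore proceed in step, with opposite types and the same tail for $k$. Once $k$ is a root arc, successive reversals of type move its tail to the last spine vertex and back to the root. Thus within either sequence $k$ is a root arc in graphs of only one type. It follows that $G$ or $G/e$ satisfies the hypothesis of Lemma~\ref{lem:pair}.

The extreme trees of $G$ are $x_w$ and $x_z$, and those of $G/e$ are their twins. In the first case $x_w$ or $x_z$ is an end of $G$. In the second case, say $\bar x_w$ is an end of $G/e$. Then $x_z,x,x_w$ followed by a Hamiltonian path of $\Phi(G/e)$ from $\bar x_w$ makes $x_z$ an end of $G$. Both trees meet the goal, a contradiction.
\end{proof}

\subsection{Cycle goals}

\begin{lemma}
\label{lem:cycle}
Case 4 does not apply to a cycle goal.
\end{lemma}
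\begin{proof}
Let $g=(c,b)$. Every cycle through $g$ contains all the root neighbors, and $b$ is not one of them. Whichever root arc $(s,v)$ we pivot on, the arc $f$ is on the cycle that $T$ carries. Otherwise $v$ would be an ancestor in $T$ of the whole cycle, including the root neighbor above $v$, which is not $v$ itself by (a).

Pivot on $e=(s,c)$. Then $(g,u)$ is a path goal in $Y$. An end $T'$ of $Y$ that meets it contains a simple path from $b$ to $u$. This path uses no former root arc, so with $f$ and $g$ it forms a cycle of $G$. In particular $T'$ meets our goal.

Let $e'=(s,y)$ be another root arc. By (a), $y\ne c$. If $u=y$, then every tree of $Z$ has a neighbor in $\bar\Gamma$, so $T'$ is an end of $G$ by (b). Hence $u\ne y$. Substituting $e'$ in $T'$ gives the twin of an exit $x$ that meets the goal and has $e'$ as its only root arc. By (d), $x$ is a cut vertex. As in Lemma~\ref{lem:path}, it follows that $e$ and $e'$ are the only root arcs.

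Let $U$ be the set of vertices reachable from $b$ without visiting $y$, and let $O$ consist of the other vertices except $s$. Then $y,c\in O$, and every arc leaving $U$ enters $y$. In $x$, vertex $y$ is an ancestor of every vertex but $s$, so it is not the head of a flip. Descendants of vertices of $U$ are in $U$.

\medskip\noindent\emph{Exactly two arcs enter $U$.}
An arc entering $U$ that is not in $x$ would be a flip in $\Gamma$. A flip conflicting with it would lead from $U$ to $O$, and hence into $y$. So all arcs entering $U$ are in $x$, and their heads are unrelated.

Let $(p,q)$ be such an arc. Some path from $s$ to $q$ avoids $p$, and its first arc into the subtree of $q$ is a flip in $\Gamma$. By Lemma~\ref{lem:cut} there are no three flips with unrelated heads, so at most two arcs enter $U$. One is $g$. Since $c$ does not dominate $b$, there is another, $a$, whose tail $o$ is not $c$.

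\medskip\noindent\emph{The set $O$ is a path.}
The two flips just found are in different classes. A flip in $\Gamma$ with head in $O$ would conflict with one of them, and so would have its tail in $U$, which is impossible. Thus there is no such flip. A leaf of $x$ restricted to $O$, other than $c$, would have one, namely its second entering arc. So $x$ restricted to $O$ is a path from $y$ to $c$. All other arcs within $O$ point backward, except possibly arcs entering $c$. It follows that every tree of $\Gamma$ contains this path. Hence $F$ admits every arc entering $c$, and by (a) these are just $e$ and $f$.

Since $u\ne y$, the second arc entering $u$ points backward. So it is $(c,u)$.

\medskip\noindent\emph{A second pivot.}
Pivot on $e'$ instead, obtaining $f'=(u',y)$, $\Gamma'$, and $Y'$. Since $f'$ is on a cycle through $g$, $u'\in U$. In $Y'$, each vertex of the path from $y$ to $o$ dominates all later vertices of $O$. Delete the backward arcs entering these vertices; this does not change the flip graph. The path arc $h$ leaving $o$ is now on no cycle, so $(h,u')$ is a path goal.

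A witness for this goal cannot return to $o$, so it cannot use $a$. It cannot use $e$, which now leaves $u'$. It therefore follows the path $O$ to $c$, takes $g$, and continues to $u'$. Thus some end of $Y'$ contains all of a cycle through $g$ except $f'$. Substituting $e$ gives the twin of an exit $x'$ that meets our goal.

In $x'$, vertex $c$ is a child of $s$ and an ancestor of every vertex but $s$, so no flip enters $c$. The arc $(c,u)$ is a flip of $x'$ in $\Gamma'$, and a flip conflicting with it would have to enter $c$. Hence $x'$ is not a cut vertex. By (d) it is an end of $G$, a contradiction.
\end{proof}

Lemmas~\ref{lem:easy}, \ref{lem:path}, and~\ref{lem:cycle} exclude every case of Algorithm~1, so Theorem~\ref{thm:main} holds for reduced $G$. With Lemma~\ref{lem:reduce} this completes the induction, and proves Theorems~\ref{thm:main} and~\ref{thm:knuth}.

\medskip
\begin{remark}
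The two kinds of goals cannot be separated in this induction. The join in Lemma~\ref{lem:reroot} asks for a cycle goal. A cycle goal turns into a path goal when the cycle passes through a dominator, and Case 4 converts each kind into the other.
\end{remark}

\section{Applications and Open Problems}
\label{sec:remarks}

A \emph{pivot Gray code} for an undirected graph lists its spanning trees so that the two edges exchanged in each step share a vertex. Cameron, Grubb, and Sawada~\cite{cgs} asked whether one always exists. Such codes were given for fans~\cite{cgs}, outerplanar triangulations~\cite{bm}, and complete graphs~\cite{lwli}. As Knuth observed, the directed statement implies the undirected one: replace each edge by two opposite arcs and choose any root. Theorem~\ref{thm:knuth} thus gives such a code for every connected graph, in which each step changes the parent of one vertex.

We close with three questions.
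\begin{itemize}
\item[(1)] Can a Gray code be generated with polynomial delay and polynomial space? Our proof is constructive, but a pivot step uses the last tree of one recursive listing to choose the other subproblem, and we claim no such bound. Constant amortized time is possible without the one-arc condition~\cite{gk}.
\item[(2)] Which flow graphs have a cyclic Gray code? Cut vertices and unbalanced bipartitions of the flip graph are obstructions~\cite{rr,bhlr}.
\item[(3)] Which trees are ends? In particular, is every tree that is a Hamiltonian path of $G$ an end? Lemma~\ref{lem:chord} proves this in a special case.
\end{itemize}

\end{document}
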